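\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Gaussian process credible bands for diffusions: coverage without ergodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that credible bands from the standard Gaussian process (GP) prior for the drift of a diffusion become confidence bands after a polylogarithmic enlargement. This holds in every dimension, at all times simultaneously, and without ergodicity or recurrence. For periodic drifts we also obtain optimal supremum norm contraction rates in all dimensions, and adaptive credible bands under a prior on the scale. We then ask whether it matters that the design is a diffusion. In dimension one it does not: the bands are valid for every sequential design. In every higher dimension, two batches of noisy observations of the zero function can drive the posterior mean to infinity at a polynomial rate.
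\end{abstract}

\section{Introduction}

Gaussian process priors are a standard tool for inference on the drift of a continuously observed diffusion $dX_t=b(X_t)\,dt+dB_t$. Papaspiliopoulos et al.\ (2012), motivated by molecular dynamics, proposed the prior with precision operator
\begin{equation}\label{prec}
\eta\big((-\Delta)^p+\kappa I\big),\qquad p\in\mathbb N .
\end{equation}
For periodic scalar drifts, Pokern et al.\ (2013) proved that the posterior contracts in $L^2$. Van Waaij and van Zanten (2016) obtained the optimal $L^2$-rate and showed that a prior on $\eta$ gives adaptation to smoothness. For truncated wavelet priors in dimension $d$, Nickl and Ray (2020) proved supremum norm rates that are optimal up to logarithms if $d\le4$, and Bernstein--von Mises theorems in weak norms if $d\le 3$. Kernel estimators for mixing diffusions were analysed in supremum norm by Aeckerle-Willems and Strauch (2022).

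These results leave a basic question open. The output of the GP method is the posterior mean $\hat b$ with a band $\hat b(x)\pm\lambda\sigma(x)$, where $\sigma$ is the posterior standard deviation. Does this band contain the true drift? Moreover, the theory above needs the time horizon $T$ to be large compared with the mixing time. The mixing time is exponential in the height of the energy barriers, and a transient or null recurrent process does not mix at all. Yet a band is most useful when the path has explored the space unevenly, since it is supposed to show where the drift has been learned.

The difficulty is that the design $X$ depends on the noise. The general tool for this situation is the self-normalised inequality of Abbasi-Yadkori et al.\ (2011), see also Abbasi-Yadkori (2012) and Chowdhury and Gopalan (2017). It requires $\lambda^2$ to be as large as a log-determinant, and for a well spread design this makes $\lambda$ of order $T^{d/(4p)}$. Vakili, Scarlett and Javidi (2021) asked whether this factor can be removed in GP regression with sequential designs. Lattimore (2023) showed, in continuous time, that it cannot be removed in general. As far as we know the question has remained open for Mat\'ern priors in a fixed dimension, and for \eqref{prec}.

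Our first result is that for diffusions a polylogarithmic $\lambda$ suffices, in every dimension and without any ergodicity. The bound is non-asymptotic and uniform in $x$, $T$ and $\eta$, and it depends only polynomially on the size of the drift. The second result concerns periodic drifts as $T\to\infty$. It gives the optimal supremum norm rate with no restriction on $d$, and shows that a prior on $\eta$ leads to adaptive credible bands for self-similar drifts. The last two results answer the question of Vakili, Scarlett and Javidi for the priors \eqref{prec} and the corresponding Mat\'ern priors. The answer is yes if $d=1$ and no if $d\ge2$.

The positive results rest on the fact that \eqref{prec} is a local operator. We cut the space into random cells on which the log-determinant is logarithmic, and prove that the square roots of the energies of the posterior covariance function on these cells are summable. Several ingredients have precedents. Janz et al.\ (2020) used cells with small log-determinant, fitting a separate GP on each. Decay of spline kernels goes back to Demko (1977), and was proved for regular designs by Nychka (1995) and Hangelbroek et al.\ (2010). Our critical radius and doubling condition are modelled on those of Shen (1999) for Schr\"odinger operators. Local estimators with random, design-dependent rates were studied by Spokoiny (2000) and Delattre and Ga\"iffas (2011). For GP bands in regression with regular, non-sequential designs, see Yang et al.\ (2017) and Sniekers and van der Vaart (2020).

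We do not compute numerical constants and we do not treat discretely sampled diffusions. The positive results need $p$ to be an integer, as it is in \eqref{prec}.

Section \ref{sec:model} introduces the setting and Section \ref{sec:main} states the theorems. Section \ref{sec:aux} develops the localisation estimates, and Sections \ref{sec:p1}--\ref{sec:p4} contain the proofs.

\section{Model and prior}\label{sec:model}

Let $D$ be $\RR^d$ or $\TT^d=\RR^d/\ZZ^d$. Distances are taken in the maximum norm $|\cdot|$, so that the closed ball $B(y,r)$ is a cube. We observe, up to time $T$, a weak solution of
\begin{equation}\label{sde}
dX_t=(b(X_t)+u_t)\,dt+dB_t,\qquad X_0=0 .
\end{equation}
Here $b:D\to\RR^d$ is unknown and $u$ is an observed, progressively measurable control. The usual model has $u=0$. Each coordinate of $X_t-\int_0^tu_s\,ds$ satisfies an equation
\begin{equation}\label{reg}
dY_t=f(X_t)\,dt+dW_t,
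\end{equation}
where $f$ is a coordinate of $b$ and $W$ is a scalar Brownian motion. We also consider \eqref{reg} for an arbitrary \emph{sequential design}, meaning a progressively measurable $D$-valued process $X$ with locally bounded paths. If $X$ is constant on unit time intervals, this is Gaussian regression in which each design point may depend on the earlier responses.

Fix an integer $p>d/2$ and put $\alpha=p-d/2$. Fix $\kappa_0,\dots,\kappa_p\ge0$ with $\kappa_0,\kappa_p>0$, and define
\[
\|g\|_{H(S)}^2=\sum_{j=0}^p\kappa_j\int_S|\nabla^jg|_2^2\,dy,\qquad S\subset D,
\]
where $|\cdot|_2$ is the Euclidean norm. Let $H$ be the Sobolev space $H^p(D)$ with the norm $\|\cdot\|_{H(D)}$. Under the prior $\Pi_\eta$, the function $f$ is the centred GP whose reproducing kernel Hilbert space has squared norm $\eta\|\cdot\|_H^2$. In \eqref{sde} the coordinates of $b$ are independent copies of it. This covers \eqref{prec} and the Mat\'ern process of smoothness $\alpha$. We do not constrain the drift to have integral zero.

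Let $\mu_T(S)=\int_0^T1_S(X_t)\,dt$ be the occupation measure and put $m=\mu_T/\eta$. The \emph{energy} of $g$ on $S$ is
\[
\EE_S(g)=\|g\|_{H(S)}^2+\int_Sg^2\,dm .
\]
We write $\EE=\EE_D$ and use the same symbols for the bilinear forms. Define $k_x\in H$ by
\begin{equation}\label{rep}
\EE(k_x,g)=g(x),\qquad g\in H .
\end{equation}
The Girsanov log-likelihood is quadratic in $f$. Completing the square shows, as in Pokern et al.\ (2013), that the posterior is Gaussian with covariance $k_x(y)/\eta$. Its mean $\hat f$ and standard deviation $\sigma$ satisfy
\begin{gather}
\hat f(x)=\int k_xf_0\,dm+\eta^{-1}N_T(k_x),\qquad N_T(g)=\int_0^Tg(X_t)\,dW_t,\label{mean}\\
s(x)^2:=\eta\sigma(x)^2=\EE(k_x)=\sup_{g\in H}g(x)^2/\EE(g),\label{var}
\end{gather}
where $f_0$ is the true function. Here $N_T(g)$ is the inner product of $g$ with the $H$-valued stochastic integral of the reproducing kernel, so it can be evaluated at a random $g$. The dependence of $m,k_x,\hat f,\sigma,s$ on $T$ and $\eta$ is suppressed.

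For $0<\beta\le p$, let $\CC^\beta(R)$ consist of the continuous $f$ with $|f|\le R$ such that on every cube of radius $r<1/2$ there is a polynomial $P$ of degree less than $p$ with $|f-P|\le Rr^\beta$. For $\beta<p$ this is a H\"older--Zygmund ball, up to equivalence of norms. A vector field belongs to $\CC^\beta(R)$ if its coordinates do. For $\delta\in(0,1)$ we set
\[
\ell=\log\frac{2+R+T+\eta+\eta^{-1}+X_T^*}{\delta},
\]
where $X_T^*=\sup_{t\le T}|X_t|$ on $\RR^d$ and $X_T^*=0$ on $\TT^d$. Unless stated otherwise, $c,C$ are positive constants that depend only on $d$, $p$ and the $\kappa_j$. They may change from line to line.

\section{Main results}\label{sec:main}

\subsection{Coverage at all times}

In the first theorem the true drift has the same regularity $\alpha$ as the prior. It need not belong to $H$.

\begin{theorem}\label{t1}
Let $X$ solve \eqref{sde} with drift $b_0\in\CC^\alpha(R)$ and $|u_t|\le R$. With probability at least $1-\delta$, simultaneously for all $T>0$, $\eta>0$ and $x\in D$,
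\[
|\hat b(x)-b_0(x)|\le CM^d\big(\sqrt\ell+R\sqrt\eta\big)\,\sigma(x),\qquad M=1+R+\sqrt{\ell/\eta}.
\]
The factor $M^d$ can be omitted wherever $\eta\sigma(x)^2\le M^{-4\alpha}$.
\end{theorem}

No invariant measure or mixing time appears, and the process may be transient. Because the statement is simultaneous, both $T$ and $\eta$ may be chosen after looking at the data. At well explored points the multiplier is of order $\sqrt{\log T}$, which is already needed for a simultaneous band under a fixed regular design. At such points $\eta\sigma(x)^2$ is of order $\rho^{2\alpha}$, where $\rho$ solves $\rho^{2\alpha}\mu_T(B(x,\rho))\approx\eta$; see Proposition \ref{prop}. So the width of the band follows the local balance between bias and variance for the path that was actually observed.

\subsection{Optimal rates and a prior on the scale}

Now let $D=\TT^d$ and $u=0$. We parametrise the scale by a bandwidth, $\eta=Th^{2p}$. Besides a fixed $h$ we consider the hierarchical prior
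\begin{equation}\label{hier}
h\ \text{ uniform on }\ \{2^{-j}:j\ge0\}\cap[h_0,1],\qquad b\,|\,h\sim\Pi_{Th^{2p}},
\end{equation}
where $h_0=(T^{-1}\log^2T)^{1/d}$. Adaptive confidence bands do not exist over whole H\"older balls, and the usual remedy is a self-similarity condition (Gin\'e and Nickl, 2010; Szab\'o et al., 2015). Let $\mathcal S^\beta(R)$ consist of the $b\in\CC^\beta(R)$ whose Fourier coefficients $b^{(j)}$ satisfy
\[
\sum_{|j|\ge J}|b^{(j)}|_2^2\ge R^{-1}J^{-2\beta}\qquad\text{for all }J\ge R .
\]
Fix $\gamma\in(0,1)$. Let $\hat b$ be the posterior mean and let $q_T$ be the posterior $(1-\gamma)$-quantile of $\|b-\hat b\|_\infty$. Thus $\hat b\pm q_T$ is a simultaneous credible band.

\begin{theorem}\label{t2}
Let $d\ge1$, $0<\beta\le p$ and $R\ge1$. Consider either
\begin{enumerate}
\item[(i)] the prior with fixed $h=(T^{-1}\log T)^{1/(2\beta+d)}$, with $\eps_T=h^\beta$ and $\Theta=\CC^\beta(R)$; or
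\item[(ii)] the prior \eqref{hier}, with $\eps_T=T^{-\beta/(2\beta+d)}\sqrt{\log T}$ and $\Theta=\mathcal S^\beta(R)$.
\end{enumerate}
There is a constant $L$ such that, uniformly in $b_0\in\Theta$ as $T\to\infty$,
\[
P_{b_0}\big(\|\hat b-b_0\|_\infty\le Lq_T,\ \ \eps_T/L\le q_T\le L\eps_T\big)\to1,
\]
and the posterior probability of $\{\|b-b_0\|_\infty>L\eps_T\}$ tends to zero in probability.
\end{theorem}

The rate in (i) is the usual optimal rate for the supremum norm, including the power of the logarithm. The prior in (ii) does not depend on $\beta$, and its band is wider by the factor $(\log T)^{d/(4\beta+2d)}$. The constant $L$ depends on $\beta$ and $R$. Any enlargement factor tending to infinity gives coverage for all of them.

\subsection{Arbitrary designs in dimension one}

On the line and on the circle, no property of the design is needed.

\begin{theorem}\label{t3}
Let $d=1$ and consider \eqref{reg} with any sequential design. With probability at least $1-\delta$, simultaneously for all $T>0$, $\eta>0$ and $x\in D$,
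\[
|\hat f(x)-f_0(x)|\le
\begin{cases}
C(1+R\sqrt\eta)\sqrt\ell\,\sigma(x)&\text{if }f_0\in\CC^\alpha(R),\\
(R\sqrt\eta+C\sqrt\ell)\,\sigma(x)&\text{if }\|f_0\|_H\le R .
\end{cases}
\]
\end{theorem}

The proof uses the noise only through the fact that $\exp(N_T(g)-\frac12\int g^2d\mu_T)$ is a supermartingale for bounded $g$. It therefore also covers discrete time with conditionally $1$-sub-Gaussian errors.

The theorem has a consequence for the GP-UCB algorithm on $[0,1]$ with a Mat\'ern kernel of smoothness $\alpha\in\{1/2,3/2,\dots\}$. If the band with nondecreasing multiplier $\lambda_T$ is valid at all times, the regret of GP-UCB with that multiplier is $O(\lambda_T\sqrt{T\gamma_T})$ (Srinivas et al., 2010). Here the maximal information gain $\gamma_T$ is $O(T^{1/(2\alpha+1)})$ up to logarithms (Vakili, Khezeli and Picheny, 2021). Theorem \ref{t3} thus gives regret $T^{(\alpha+1)/(2\alpha+1)}$ up to logarithms, which matches the lower bound of Scarlett et al.\ (2017).

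\subsection{Arbitrary designs in higher dimensions}

For $d\ge2$, Theorem \ref{t1} depends on the diffusive nature of the design. In the next theorem $p$ may be any real number and $\|\cdot\|_H$ any equivalent Hilbert norm on $H^p(D)$. Formulas \eqref{rep}--\eqref{var} remain valid.

\begin{theorem}\label{t4}
Let $d\ge2$ and $p>\max(d/2,3/2)$, fix $\eta$, and let $f_0=0$. There is a $c>0$ such that for all large $T$ there exist a deterministic point $x_T$ and a discrete-time design in $[0,1]^d$ with the following property. The design consists of two batches with at most $T$ observations in total, and the resulting posterior mean satisfies
\[
P\big(\hat f(x_T)\ge cT^{(d-1)/(4p-2)}\big)\to1\qquad(T\to\infty).
\]
\end{theorem}

Since $\sigma$ is bounded by the prior standard deviation, any valid multiplier must grow polynomially. For the design in the proof the log-determinant is $O(T^{(d-1)/(2p-1)}\log T)$, so the self-normalised bound is attained up to a factor $\sqrt{\log T}$. The theorem covers all priors of Section \ref{sec:model} with $d\ge2$. Among Mat\'ern kernels, Theorems \ref{t3} and \ref{t4} leave open only $d=2$ with $\alpha\le1/2$, and $d=1$ with non-integer $p$.

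\section{Auxiliary results}\label{sec:aux}

Throughout this section we consider \eqref{reg} with a sequential design.

\subsection{The noise on a cube}

Let $S$ be $D$ or a cube. Let $G_S$ be the trace class operator on $(H^p(S),\|\cdot\|_{H(S)})$ with quadratic form $\int_Sg^2d\mu_T$, and put $\Gamma_S=\log\det(I+G_S/\eta)$. The self-normalised inequality states that for fixed $S$ and $\eta$, with probability at least $1-\delta$,
\begin{equation}\label{sn}
N_T(1_Sg)^2\le\eta\,\EE_S(g)\big(\Gamma_S+2\log(1/\delta)\big)\qquad\text{for all }T\text{ and }g\in H^p(S).
\end{equation}
We recall the argument. On a finite-dimensional subspace $V$, integrate the supermartingale $\exp(N_T(1_Sg)-\frac12\int_Sg^2d\mu_T)$ over $g\sim N(0,\eta^{-1}I_V)$. The result is at least
\[
\exp\Big(\tfrac12\sup_{g\in V}\frac{N_T(1_Sg)^2}{\eta\EE_S(g)}-\tfrac12\Gamma_S\Big).
\]
Apply the maximal inequality and let $V$ increase to a dense subspace.

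A \emph{cube of level $n$} is a half-open cube $Q$ with vertices in $2^{-n}\ZZ^d$ and side $r_Q\le1/2$. Put $v_Q(y)=r_Q$ if $d\ge2$, and $v_Q(y)=\dist(y,\partial Q)$ if $d=1$.

\begin{lemma}\label{noise}
With probability at least $1-\delta$, for all $T,\eta,n$, all cubes $Q$ of level $n$ and all $g\in H$,
\[
N_T(1_Qg)^2\le C\eta\,\EE_Q(g)\Big(\ell+n+\int_Qv_Q^{2\alpha}\,dm\Big).
\]
\end{lemma}

\begin{proof}
Apply \eqref{sn} to every $n$, every $Q$ and every $\eta=2^j$, $j\in\ZZ$, with error probability
\[
c\delta\,2^{-n(d+2)}(2+\dist(0,Q))^{-d-1}(1+j^2)^{-1}.
\]
These probabilities sum to at most $\delta$. Rounding $\eta$ up to a power of two decreases $\Gamma_Q$ and at most doubles $\eta\EE_Q$. A cube that has not been visited carries no noise. This proves the inequality with $\ell+n+\Gamma_Q$ in the brackets.

It remains to bound $\Gamma_Q$. There is a subspace $V\subset H^p(Q)$ of codimension at most $C$ on which $|g(y)|\le Cv_Q(y)^\alpha\|g\|_{H(Q)}$. If $d\ge2$, take the functions that are $L^2(Q)$-orthogonal to the polynomials of degree less than $p$, and use the Bramble--Hilbert lemma. If $d=1$, take the functions whose derivatives of order less than $p$ vanish at both endpoints, and use Taylor's formula. The compression of $G_Q/\eta$ to $V$ then has trace at most $C\int_Qv_Q^{2\alpha}dm$. By the scaled Sobolev inequality, $\|G_Q\|\le CTr_Q^{-d}$. Interlacing of eigenvalues gives
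\[
\Gamma_Q\le C\log(1+C2^{nd}T/\eta)+C\int_Qv_Q^{2\alpha}\,dm. \qedhere
\]
\end{proof}

Almost surely, $N_T(g)=\sum_{Q\in\QQ}N_T(1_Qg)$ for all $T$, all $g\in H$ and all partitions $\QQ$ of $D$ into cubes of bounded level. Indeed, only finitely many cubes of $\QQ$ are visited, there are countably many finite families of cubes, and both sides are continuous in $g$ and $T$. So Lemma \ref{noise} can be used with partitions that depend on the whole path.

\subsection{The bias}

Let $w:D\to(0,1/100]$ be $1$-Lipschitz and bounded away from zero. Let $\QQ(w)$ be the partition of $D$ into the maximal dyadic cubes with $5r_Q\le\inf_Qw$. The parent of such a cube violates this inequality, so
\begin{equation}\label{whit}
5r_Q\le w\le12r_Q\qquad\text{on }Q\in\QQ(w).
\end{equation}

\begin{lemma}\label{bias}
Let $f\in\CC^\beta(R)$. There is a smooth $\tilde f$ with $|f-\tilde f|\le CRw^\beta$ and $|\nabla^j\tilde f|\le CRw^{\beta-p}$ for $0\le j\le p$. Consequently, for every $x$ and every partition $\QQ$ of $D$ into cubes,
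\[
\Big|\int k_xf\,dm-f(x)\Big|\le CRw(x)^\beta+CR\sum_{Q\in\QQ}\EE_Q(k_x)^{1/2}\Big(\int_Qw^{2\beta-2p}dy+\int_Qw^{2\beta}dm\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
The concentric doubles of the cubes in $\QQ(w)$ have bounded overlap, and $w\asymp r_Q$ on them. Take a subordinate partition of unity with $|\nabla^j\chi_Q|\le Cr_Q^{-j}$. Let $P_y$ be the polynomial approximating $f$ on $B(y,w(y))$, and put $\tilde f=\sum\chi_QP_{y_Q}$, where $y_Q$ is the centre of $Q$.

If $y$ is in the support of $\chi_Q$, then $|P_{y_Q}-P_y|\le CRw(y)^\beta$ on $B(y,r_Q)$. Markov's inequality for polynomials gives $|\nabla^j(\tilde f-P_y)(y)|\le CRw(y)^{\beta-j}$. Comparing in the same way the approximating polynomials on $B(y,r)$ for dyadic $r\in[w(y),1/4]$, we find for $j<p$
\[
|\nabla^jP_y(y)|\le CR+CR\sum_rr^{\beta-j}\le CRw(y)^{\beta-p}.
\]
Since $\nabla^pP_y=0$, the first claim follows.

On $\RR^d$, multiply $\tilde f$ by a cutoff with bounded derivatives that equals one at $x$ and on the support of $m$. Then $\tilde f\in H$, and by \eqref{rep}
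\[
\int k_xf\,dm-f(x)=\int k_x(f-\tilde f)\,dm-\langle k_x,\tilde f\rangle_H+(\tilde f-f)(x).
\]
Apply the Cauchy--Schwarz inequality on each $Q$.
\end{proof}

\subsection{Localisation of the posterior covariance}

Fix $r_0\le1/100$ and define the \emph{critical radius} by
\begin{equation}\label{rho}
\varphi_y(r)=r^{2\alpha}m(B(y,r)),\qquad\rho(y)=r_0\wedge\inf\{r:\varphi_y(r)\ge1\}.
\end{equation}
The function $\rho$ is $1$-Lipschitz and at least $r_0\wedge(\eta/T)^{1/(2\alpha)}$. We have $\varphi_y(r)<1$ for $r<\rho(y)$. If $\rho(y)<r_0$, then $\varphi_y(r)\ge(r/\rho(y))^{2\alpha}$ for $r\ge\rho(y)$. Testing \eqref{var} with a bump function supported in $B(x,\rho(x)/2)$ gives
\begin{equation}\label{slow}
s(x)\ge c\rho(x)^\alpha .
\end{equation}

In the rest of this section we assume the doubling condition
\begin{equation}\label{dbl}
m(B(y,2r))\le K\big(m(B(y,r))+r^{-2\alpha}\big),\qquad y\in D,\ r\le3r_0,
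\end{equation}
and constants may depend on $K$, but not on $r_0$. Iterating \eqref{dbl} gives an exponent $\omega=\omega(K,\alpha)>0$ such that
\begin{equation}\label{it}
1+\varphi_y(a)\le(2a/r)^\omega(1+\varphi_y(r)),\qquad r\le a\le5r_0 .
\end{equation}

\begin{lemma}\label{poin}
There is a constant $C_1$ with the following property. If $r\le r_0$, $\varphi_y(r)\ge C_1$ and $U$ is the interior of $B(y,r)$, then for all $g\in H$ and $j\le p$,
\[
\sup_Ug^2\le Cr^{2\alpha}\EE_U(g),\qquad\int_U|\nabla^jg|_2^2\le Cr^{2p-2j}\EE_U(g).
\]
\end{lemma}

\begin{proof}
There is a polynomial $P$ of degree less than $p$ with $\sup_U|g-P|\le Cr^\alpha\|g\|_{H(U)}$. By Markov's inequality, $|P|\ge\frac12\sup_U|P|$ on some cube $B(z,\eps r)\subset U$, where $\eps=\eps(d,p)$. We have $\varphi_z(2r)\ge C_1$, so \eqref{it} gives $\varphi_z(\eps r)\ge1$ if $C_1$ is large. Hence $m(B(z,\eps r))\ge r^{-2\alpha}$, and this cube contains a point where $g^2\le r^{2\alpha}\int_Ug^2dm$. This bounds $\sup_U|P|$ and proves the first inequality. The second follows by interpolation between $j=0$ and $j=p$.
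\end{proof}

The next lemma is the central estimate. The sum of the energies $\EE_Q(k_x)$ is $s(x)^2$ by \eqref{var}. The lemma controls the sum of their square roots, however many cells there are.

\begin{lemma}\label{sum}
Put $\Lambda(x)=1+(\rho(x)/r_0^2)^d$. For all $x$ and $|\tau|\le p$,
\[
\sum_{Q\in\QQ(\rho)}\EE_Q(k_x)^{1/2}\big(r_Q/\rho(x)\big)^\tau\le C\Lambda(x)s(x).
\]
\end{lemma}

\begin{proof}
Write $k=k_x$ and $\theta=2\alpha/\omega$.

\emph{Step 1: one annulus.} We claim that
\begin{align}
\EE_{B(y,a)}(k)&\le C(\rho(y)/a)^\theta\,\EE_{B(y,2a)}(k)&&\text{if }\rho(y)\le a\le r_0,\ x\notin B(y,2a),\label{in}\\
\EE_{D\setminus B(x,2a)}(k)&\le C(\rho(x)/a)^\theta\,\EE_{D\setminus B(x,a)}(k)&&\text{if }\rho(x)\le a\le r_0.\label{out}
\end{align}
For \eqref{out} put $y=x$. We may assume that $\rho(y)/a$ is smaller than a fixed constant, as both claims are trivial otherwise. Every $z\in B(y,2a)$ satisfies $\varphi_z(3a)\ge\varphi_y(a)\ge(a/\rho(y))^{2\alpha}$. By \eqref{it}, $\varphi_z(r)\ge C_1$ whenever $Ca(\rho(y)/a)^\theta\le r\le a$. So the annulus $S=B(y,2a)\setminus B(y,a)$ can be tiled by cubes of radius $r\asymp a(\rho(y)/a)^\theta$ to which Lemma \ref{poin} applies. Hence
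\begin{equation}\label{ann}
\|\nabla^jk\|_{L^2(S)}^2\le Cr^{2p-2j}\EE_S(k),\qquad j\le p .
\end{equation}
Take a smooth $\chi$ with $1_{B(y,a)}\le\chi\le1_{B(y,2a)}$ and $|\nabla^i\chi|\le Ca^{-i}$. By the Leibniz rule and \eqref{ann}, $\EE(k,\chi k)$ differs from the integral of $\chi$ against the measure $A\mapsto\EE_A(k)$ by at most
\[
C\sum_{1\le i\le j\le p}a^{-i}\|\nabla^jk\|_{L^2(S)}\|\nabla^{j-i}k\|_{L^2(S)}\le C\frac ra\EE_S(k).
\]
The same is true for $1-\chi$. By \eqref{rep}, $\EE(k,\chi k)=0$ in the case \eqref{in}, and $\EE(k,(1-\chi)k)=0$ in the case \eqref{out}. Both claims follow.

On $\RR^d$, for integer $a\ge1$, we can tile $S$ by unit cubes. Then \eqref{ann} holds with $r=1$ because $\kappa_0>0$. So \eqref{out} also holds for these $a$, with the factor $C/a$.

\emph{Step 2: iteration.} For every $q$ we have $\prod_{i<n}(C2^{-\theta i})\le C_q2^{-2qn}$. Iterating Step 1 over dyadic radii therefore gives
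\begin{align}
\EE_{B(y,\rho(y))}(k)&\le C_q(\rho(y)/a)^{2q}\,\EE_{B(y,a)}(k)&&\text{if }\rho(y)\le a\le r_0,\ x\notin B(y,a),\label{in2}\\
\EE_{D\setminus B(x,t)}(k)&\le C_q\Big(\frac{\rho(x)}{t\wedge r_0}\Big)^{2q}\frac{s(x)^2}{(1+t)^{2q}}&&\text{if }t\ge\rho(x).\label{out2}
\end{align}

\emph{Step 3: summation.} By \eqref{it}, $\varphi_x(5\rho(x))\le C$. This implies $\rho\asymp\rho(x)$ on $B(x,4\rho(x))$. So at most $C$ cubes of $\QQ(\rho)$ meet this set, and they contribute at most $Cs(x)$.

Let $Q$ be any other cube and let $y\in Q$. Put $t=|y-x|>4\rho(x)$ and $a=(t/4)\wedge r_0$. Then $\rho(x)\le a$ and $\rho(y)\le5a$, so by \eqref{whit}
\[
Q\subset B(y,\rho(y)/5)\subset B(y,a)\subset D\setminus B(x,t/2).
\]
Use \eqref{out2}, and also \eqref{in2} if $\rho(y)\le a$. This gives
\[
\EE_Q(k)^{1/2}\le C_q(\rho(y)/a)^q(\rho(x)/a)^q(1+t)^{-q}s(x).
\]
Take $q=p+d+1$, multiply by $(r_Q/\rho(x))^\tau$ and average over $y\in Q$. Since $r_Q\asymp\rho(y)$, these cubes contribute at most
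\[
Cs(x)\int_{t>4\rho(x)}a^{-2d}\rho(x)^d(1+t)^{-d-1}dy\le Cs(x)\big(1+\rho(x)^dr_0^{-2d}\big).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop}
Let $f_0\in\CC^\beta(R)$. On the event of Lemma \ref{noise}, for all $T,\eta,r_0$ satisfying \eqref{dbl} and all $x$,
\[
|\hat f(x)-f_0(x)|\le C\Lambda(x)\Big(\sqrt{\ell+\log(1/r_0)}+R\sqrt\eta\,\rho(x)^{\beta-\alpha}\Big)\sigma(x).
\]
Moreover, $s(x)\asymp\rho(x)^\alpha$ if $\rho(x)\le cr_0$.
\end{proposition}

\begin{proof}
By \eqref{whit} and \eqref{rho}, each $Q\in\QQ(\rho)$ satisfies $r_Q^{2\alpha}m(Q)\le C$ and has level at most $C(\ell+\log(1/r_0))$. Lemma \ref{noise} and Lemma \ref{sum} with $\tau=0$ now bound the noise term in \eqref{mean}. For the bias use Lemma \ref{bias} with $w=\rho$ and $\QQ=\QQ(\rho)$. Both integrals over $Q$ are at most $Cr_Q^{2\beta-2\alpha}$, so Lemma \ref{sum} with $\tau=\beta-\alpha$ and \eqref{slow} give the stated bound. The last claim follows from \eqref{slow}, \eqref{var} and Lemma \ref{poin} with $r=C\rho(x)$.
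\end{proof}

\section{Proof of Theorem \ref{t1}}\label{sec:p1}

We show that the occupation measure of a diffusion is doubling at all times.

\subsection{A barrier}

Let $a=10\sqrt d$, $\psi(v)=(1-|v|_2^2/a^2)_+$ and $\phi=\psi^q$ with $q\ge3$. Put
\[
F=\tfrac12\Delta\phi-|\nabla\phi|_2-\tfrac14|\nabla\phi|_2^2 .
\]
Differentiating and using $\psi\le1$, we get
\[
F(v)\ge\psi(v)^{q-2}\big(q(q-2)|v|_2^2/a^4-qd/a^2-2q/a\big).
\]
Fix $q$ so large that the bracket is at least one for $|v|_2\ge1$. Then
\begin{equation}\label{bar}
F\ge c1_{B(0,9)}-C1_{B(0,1)} .
\end{equation}

\subsection{The doubling condition}

Let $h=2^{-n}\le c/(1+R)$ and $z\in h\ZZ^d$, and put $V_t=(X_t-z)/h$. We take $c$ so small that $h|b_0+u_t|_2\le1$ and $ah<1/2$. The second condition makes $\phi(V_t)$ well defined on the torus. By It\^o's formula,
\[
h^{-2}\int_0^TF(V_t)\,dt\le1-Z_T-\tfrac14\langle Z\rangle_T,\qquad Z_T=h^{-1}\int_0^T\nabla\phi(V_t)\cdot dB_t .
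\]
The process $\exp(-Z/2-\langle Z\rangle/8)$ is a supermartingale. So with probability at least $1-\delta'$, the right side is at most $1+2\log(1/\delta')$ for all $T$. Take $\delta'=c\delta h^{d+1}(2+|z|)^{-d-1}$ and sum over $n$ and $z$. By \eqref{bar}, with probability at least $1-\delta/2$,
\[
\mu_T(B(z,9h))\le C\mu_T(B(z,h))+Ch^2(\ell+\log(1/h))\qquad\text{for all }T,\eta,h,z .
\]
Here we used that the left side vanishes if $|z|>X_T^*+C$.

Given $y$ and $r\le c/(1+R)$, choose $h\in(r/4,r/2]$ and $z$ with $|z-y|\le h$. Then $B(z,h)\subset B(y,r)$ and $B(y,2r)\subset B(z,9h)$. Since $r^{2\alpha}\log(1/r)\le C$, we obtain
\[
m(B(y,2r))\le Cm(B(y,r))+C(r^2\ell/\eta)\,r^{-2\alpha}.
\]
Thus \eqref{dbl} holds for all $T$ and $\eta$, with $K=C$ and $r_0=c/M$.

\subsection{Conclusion}

Apply Lemma \ref{noise} to each coordinate with $\delta/(2d)$ in place of $\delta$, and then Proposition \ref{prop} with $\beta=\alpha$. We have $\log(1/r_0)\le C\ell$. Since $\rho\le r_0$, also $\Lambda(x)\le CM^d$. If $s(x)^2\le M^{-4\alpha}$, then $\rho(x)\le CM^{-2}$ by \eqref{slow}, and so $\Lambda(x)\le C$. \qed

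\section{Proof of Theorem \ref{t2}}\label{sec:p2}

In this section constants may also depend on $\beta$ and $R$. Statements about random quantities hold on an event whose probability tends to one, uniformly in $b_0\in\Theta$.

\subsection{The posterior for a given bandwidth}

The drift is bounded, so the transition densities on $\TT^d$ at times in $[1,2]$ lie between two positive constants (Aronson, 1968). For a dyadic cube $Q$, the variables $\int_j^{j+1}1_Q(X_t)\,dt\in[0,1]$ therefore have conditional mean of order $r_Q^d$ given the path up to time $j-1$. Apply Chernoff's bound to even and odd $j$ separately. For $r_Q\ge h_0/2$ this gives $\mu_T(Q)\asymp Tr_Q^d$, except with probability $Ce^{-c\log^2T}$. By a union bound,
\[
\mu_T(B(y,r))\asymp Tr^d\qquad\text{for all }y\text{ and }h_0\le r\le1/2 .
\]
Let $\eta=Th^{2p}$ with $h_0\le h\le c$. Then $\varphi_y(r)\asymp(r/h)^{2p}$ for $h\le r\le 1/2$, and $\varphi_y(r)\le C(r/h)^{2\alpha}$ for $r\le h$. So \eqref{dbl} holds with $r_0=1/100$, and $\rho\asymp h$. Write $\hat b_h$ for the posterior mean given $h$. Proposition \ref{prop} with $\delta=1/T$ yields, for all these $h$,
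\begin{equation}\label{fix}
\sigma(x)^2\asymp\frac1{Th^d},\qquad\|\hat b_h-b_0\|_\infty\le C\sqrt{\frac{\log T}{Th^d}}+Ch^\beta .
\end{equation}
Summing Lemma \ref{poin} over a tiling by cubes of radius of order $h$ gives
\begin{equation}\label{l2}
T\|g\|_{L^2}^2\le C\eta\,\EE(g),\qquad g\in H .
\end{equation}

Suppose in addition that $\log(1/h)\asymp\log T$. Under the posterior given $h$, each coordinate of $b-\hat b_h$ is a centred GP. The variance of its increment between $x$ and $y$ is $\sup_g(g(x)-g(y))^2/(\eta\EE(g))$. This is at most $C|x-y|/\eta$, because $H$ embeds in $C^{1/2}$. It is at least $c/(Th^d)$ if $|x-y|\ge h$, as a bump function shows. By the inequalities of Dudley, Sudakov and Borell (Gin\'e and Nickl, 2016, Chapter 2),
\begin{equation}\label{spread}
\|b-\hat b_h\|_\infty\asymp\sqrt{\log T/(Th^d)}
\end{equation}
with posterior probability tending to one. Part (i) follows from \eqref{fix} and \eqref{spread}.

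\subsection{The marginal likelihood}

We now let $g$ denote vector fields and sum norms and noise terms over the coordinates. With $\eta=Th^{2p}$, write
\[
\|g\|_\mu^2=\int|g|_2^2\,d\mu_T,\qquad\|g\|_h^2=\eta\|g\|_H^2+\|g\|_\mu^2,\qquad A_h=\sup_gN_T(g)^2/\|g\|_h^2,
\]
and $\Gamma_h=d\,\Gamma_D$. Gaussian integration shows that the marginal likelihood $Z_h$, divided by the likelihood at $b_0$, satisfies
\begin{equation}\label{ml}
\log Z_h=-\tfrac12\Gamma_h+\sup_g\big[N_T(g-b_0)-\tfrac12\Phi_h(g)\big],\qquad\Phi_h(g)=\|g-b_0\|_\mu^2+\eta\|g\|_H^2 .
\end{equation}
Let $h_*$ be a dyadic number within a factor two of $T^{-1/(2\beta+d)}$, and put $n_*=h_*^{-d}$. Hadamard's inequality in the Fourier basis gives
\[
\Gamma_h\le d\sum_{j\in\ZZ^d}\log\big(1+Ch^{-2p}(1+|j|)^{-2p}\big)\le Ch^{-d}.
\]
By \eqref{sn} and a union bound, $A_h\le Ch^{-d}$ for all grid values $h\le h_*$.

Let $b_*$ be the approximation of $b_0$ from Lemma \ref{bias} with $w=h_*$. It is deterministic and $\Phi_{h_*}(b_*)\le CTh_*^{2\beta}\le Cn_*$. By Chebyshev's inequality, $|N_T(b_*-b_0)|\le n_*$. Taking $g=b_*$ in \eqref{ml} gives
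\begin{equation}\label{zlow}
\log Z_{h_*}\ge-Cn_* .
\end{equation}

\subsubsection{Large bandwidths}

Let $h\ge Jh_*$, where $J\ge1$ is a constant. Then $\|g-b_*\|_{h_*}^2\le2\Phi_h(g)+Cn_*$. Since $A_{h_*}\le Cn_*$, the bracket in \eqref{ml} is at most $Cn_*-\Phi_h(g)/4$. By \eqref{l2} at $h_*$ and self-similarity,
\[
C\Phi_h(g)+Cn_*\ge T\|g-b_0\|_{L^2}^2+Th^{2p}\|g\|_H^2\ge cT\sum_{|j|\ge1/(Jh_*)}|b_0^{(j)}|_2^2\ge cJ^{2\beta}n_* .
\]
Hence $\log Z_h\le(C-cJ^{2\beta})n_*$, with $c$ and $C$ independent of $J$.

\subsubsection{Small bandwidths}

Let $h\le h_*$. Expanding \eqref{ml} around $b_*$ gives
\[
\log Z_h\le-\tfrac12\Gamma_h+\tfrac12\big(\sqrt{A_h}+C\sqrt{n_*}\big)^2+n_*\le\tfrac12(A_h-\Gamma_h)+C\sqrt{n_*h^{-d}} .
\]
The random measure $\exp(N_T(g)-\frac12\|g\|_\mu^2)\,\Pi_\eta(dg)$ has total mass $e^{(A_h-\Gamma_h)/2}$. After normalisation it is Gaussian with the posterior covariance, and its mean has squared $\|\cdot\|_h$-norm $A_h$. By \eqref{fix}, \eqref{l2} and Markov's inequality, at least half of its mass lies in the deterministic set $U_h=\{T\|g\|_{L^2}^2\le C_2h^{-d}\}$, for some constant $C_2$.

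The expected mass of $U_h$ is at most $\Pi_\eta(U_h)$. Computing the prior expectation of $\exp(-tT\|g\|_{L^2}^2)$ in the Fourier basis, we find for a small fixed $t>0$ that
\[
\Pi_\eta(U_h)\le\exp\big(C_2th^{-d}-ct^{d/(2p)}h^{-d}\big)\le e^{-c'h^{-d}},
\]
because $d<2p$. Markov's inequality and a union bound give $A_h-\Gamma_h\le-ch^{-d}$ for all grid values $h\le h_*$. Hence $\log Z_h\le-cJ^dn_*$ for $h\le h_*/J$, if $J$ is large.

\subsection{Conclusion}

The grid has $O(\log T)$ elements. By \eqref{zlow} and the last two bounds, the posterior probability of $h\notin[h_*/J,Jh_*]$ is at most $e^{-n_*}$ for a large constant $J$. For every grid value, $|\hat b_h(x)|\le\sigma(x)(\|b_0\|_\mu+\sqrt{A_h})\le T^C$, since $A_h$ decreases in $h$. So the excluded values have a negligible effect on $\hat b$, and \eqref{fix} gives $\|\hat b-b_0\|_\infty\le C\eps_T$.

Together with \eqref{fix} and \eqref{spread}, this gives the contraction statement and $q_T\le C\eps_T$. By Anderson's inequality, the posterior given $h$ assigns no more mass to a ball around $\hat b$ than to the ball of the same radius around $\hat b_h$. So \eqref{spread} also gives $q_T\ge c\eps_T$. \qed

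\section{Proof of Theorem \ref{t3}}\label{sec:p3}

Work on the event of Lemma \ref{noise} and fix $T,\eta,x$. Define $\rho$ by \eqref{rho} with $r_0=1/100$. We do not assume \eqref{dbl}.

\subsection{The partition}

Let $h=2^{-n}$ be the largest dyadic number not exceeding $\inf\rho$, so that $n\le C\ell$. Run through the points of $h\ZZ$ in order of increasing $\rho$. This is possible because $\rho=r_0$ at all but finitely many of them. Keep a point $y$ if its distance to the points already kept is at least $3\rho(y)$. The set $Z$ of kept points satisfies
\begin{equation}\label{sep}
|z-z'|\ge3\max(\rho(z),\rho(z'))\quad(z\ne z'\in Z),\qquad\dist(y,Z)\le5\rho(y)\quad(y\in D).
\end{equation}
For the second inequality, pass to the nearest grid point and use that $\rho$ is $1$-Lipschitz. Let $\QQ$ consist of the half-open intervals between consecutive points of $Z$. They are cubes of level $n$.

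Put $w_0=(\dist(\cdot,Z)+h)/20$, so that $w_0<\rho$. Each $Q\in\QQ$ is covered by at most $Cn$ intervals $B(y,w_0(y))$. On each of these $w_0\le2w_0(y)$, and $\varphi_y(w_0(y))<1$. Therefore
\begin{equation}\label{cell}
\int_Qw_0^{2\alpha}\,dm\le C\ell .
\end{equation}

\subsection{Geometric decay}

Let $z_1<\dots<z_p$ be consecutive points of $Z$ and put $\rho_j=\rho(z_j)$. Let $I=[z_1-\rho_1,z_p+\rho_p]$, of length $a\le C$. For $g\in H$ there are points $t_j\in B(z_j,\rho_j)$ with
\[
|g(t_j)|\le C\rho_j^\alpha\,\EE_I(g)^{1/2}.
\]
This follows from $\varphi_{z_j}(\rho_j)\ge1$ if $\rho_j<r_0$, and from $\kappa_0>0$ if $\rho_j=r_0$. By \eqref{sep}, $|t_i-t_j|\ge\rho_j$ for $i\ne j$. So the Lagrange interpolant $P$ of $g$ at $t_1,\dots,t_p$ satisfies
\[
\sup_I|P|\le C\sum_j\rho_j^\alpha(a/\rho_j)^{p-1}\EE_I(g)^{1/2}\le Ca^\alpha\EE_I(g)^{1/2}.
\]
The last step uses $\alpha=p-1/2>p-1$, and it holds however different the $\rho_j$ are. The function $g-P$ has $p$ zeros in $I$. By Rolle's theorem each of its derivatives of order less than $p$ has a zero, so $\sup_I|g-P|\le a^\alpha\|g^{(p)}\|_{L^2(I)}$. By interpolation, $\int_I(g^{(j)})^2\le Ca^{2p-2j}\EE_I(g)$ for $j\le p$. Hence
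\begin{equation}\label{cut}
\EE_I(\chi g)\le C\EE_I(g)\qquad\text{whenever }|\chi^{(j)}|\le Ca^{-j}\text{ for }0\le j\le p .
\end{equation}

Let $D_i$ be the union of the cells that are at least $i$ steps away from the cell containing $x$, and put $e_i=\EE_{D_i}(k_x)$. Let $i\ge1$ and suppose that $D_{i+p+1}$ is not empty. Then $D_i\setminus D_{i+p+1}$ consists of two runs of $p+1$ cells, and each run contains an interval $I$ as above in its interior. Let $\chi$ equal zero off $D_i$ and one on $D_{i+p+1}$, changing only on these two intervals. By \eqref{rep}, $\EE(k_x,\chi k_x)=0$. The Cauchy--Schwarz inequality and \eqref{cut} give
\[
e_{i+p+1}\le C(e_i-e_{i+p+1}).
\]
So $e_i$ decays geometrically from $e_0=s(x)^2$. There are at most two cells at each distance, and therefore
\begin{equation}\label{sum1}
\sum_{Q\in\QQ}\EE_Q(k_x)^{1/2}\le Cs(x).
\end{equation}

\subsection{Conclusion}

Since $v_Q\le20w_0$ on $Q$, Lemma \ref{noise}, \eqref{cell} and \eqref{sum1} give $\eta^{-1}|N_T(k_x)|\le C\sqrt\ell\,\sigma(x)$. If $\|f_0\|_H\le R$, the bias in \eqref{mean} equals $-\langle k_x,f_0\rangle_H$, which is at most $Rs(x)$ in absolute value.

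If $f_0\in\CC^\alpha(R)$, apply Lemma \ref{bias} with $w=(\dist(\cdot,Z\cup\{x\})+h)/20\le w_0$. We have $\int_Qw^{2\alpha-2p}dy=\int_Qw^{-1}dy\le C\ell$, and $w(x)^\alpha\le Cs(x)$ by \eqref{slow}. By \eqref{cell} and \eqref{sum1}, the bias is at most $CR\sqrt\ell\,s(x)$. As $s=\sqrt\eta\,\sigma$, the theorem follows. \qed

\section{Proof of Theorem \ref{t4}}\label{sec:p4}

We absorb $\eta$ into the norm and take $\eta=1$. The design lies on two interlaced lattices in two very close parallel hyperplanes. The posterior reads a small difference between the lattices as a large normal derivative. The second batch is chosen so as to create such a difference from the noise.

\subsection{The first batch}

Let $r=1/J$ for a large integer $J$, and let $\zeta=Kr^{p-1/2}$ for a constant $K$ fixed below. With $e=(1,\dots,1)\in\RR^{d-1}$, take the $\nu=2J^{d-1}$ sites
\[
(ri,0)\quad\text{and}\quad(r(i+e/2),\zeta),\qquad i\in\{0,\dots,J-1\}^{d-1}.
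\]
Call them $z_1,\dots,z_\nu$. They are $r/2$-separated. Observe $n=\lceil r^{-2\alpha}\rceil$ times at each site. The design measure $\mu$ has mass $\nu n\asymp r^{-(2p-1)}$. We take the largest $J$ with $2\nu n\le T$, so that $\sqrt\nu\asymp T^{(d-1)/(4p-2)}$. Below, $\EE,k_x,\hat f,\sigma$ refer to this batch, and $\|\cdot\|_\mu$ is the norm of $L^2(\mu)$.

We claim that there is a deterministic $x$ for which the weights $a_i=\sqrt n\,k_x(z_i)$ satisfy
\begin{equation}\label{flat}
\sum_i|a_i|\ge c\sqrt\nu,\qquad\sum_ia_i^2\le\sigma(x)^2\le C .
\end{equation}
The second bound is immediate from \eqref{var}. For the first, fix a smooth $g\in H$ with $g(y)=y_d$ on $[0,1]^{d-1}\times[0,1/4]$, and put $v(x)=\int k_xg\,d\mu$. The function $v$ minimises $\|v\|_H^2+\|v-g\|_\mu^2$. Comparison with $g$ shows that $\|g-v\|_H+\|g-v\|_\mu\le C$, with $C$ independent of $K$ and $J$. Fix a smooth probability density $\phi$ with compact support in $(0,1)^{d-1}$, and put
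\[
F_t(y')=\phi(y')(g-v)(y',t),\qquad\psi(t)=\int F_t(y')\,dy'.
\]
By the trace theorem, $F_t$ is bounded in $H^{p-1/2}(\TT^{d-1})$. Its average over any translate of the lattice $r\ZZ^{d-1}$ therefore differs from $\psi(t)$ by at most
\[
\sum_{j\ne0}|F_t^{(Jj)}|\le C\Big(\sum_{j\ne0}|Jj|^{-(2p-1)}\Big)^{1/2}\le Cr^{p-1/2}.
\]
Here $F_t^{(j)}$ are the Fourier coefficients, and we used $2p-1>d-1$. For $t\in\{0,\zeta\}$, the average of $F_t$ over the sites at height $t$ is at most $C(\nu n)^{-1/2}\|g-v\|_\mu\le Cr^{p-1/2}$ in absolute value. Thus $|\psi(0)|+|\psi(\zeta)|\le Cr^{p-1/2}$. Fix $K$ so large that this is at most $\zeta/4$. Then $|\psi'|\le1/4$ at some point of $[0,\zeta]$.

The functions $\psi$ are bounded in the one-dimensional space $H^p$. Since $p>3/2$, their derivatives are equicontinuous. So there is a $t_0\in(0,1/4]$, independent of $J$, with $|\psi'|\le1/2$ on $[0,t_0]$ for all large $J$. Consequently
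\[
\int\phi(y')v(y',t_0)\,dy'=t_0-\psi(t_0)\ge t_0/4,
\]
and $v(x)\ge t_0/4$ for some $x=x_T$. On the other hand $|g(z_i)|\le\zeta$, so $v(x)\le\zeta\sqrt n\sum_i|a_i|$. Since $\zeta\sqrt n\asymp\nu^{-1/2}$, this proves \eqref{flat}.

\subsection{The second batch}

Put $\xi_i=\sqrt n\,\hat f(z_i)$. As $f_0=0$, we have $\xi=Aw$, where $w$ is standard normal in $\RR^\nu$ and $A_{ij}=nk_{z_i}(z_j)$. If $\Sigma$ is the prior covariance matrix at the sites, then $A=n\Sigma(I+n\Sigma)^{-1}$, so $0\le A\le I$. Testing \eqref{var} with a bump function of radius $r/4$ gives $A_{ii}\ge n/(Cr^{-2\alpha}+n)\ge c$. Hence each $\xi_i$ is centred normal with variance at least $c^2$. Define
\[
S=\{i:a_i\xi_i<0\},\qquad V=-\sum_{i\in S}a_i\xi_i .
\]
By \eqref{flat}, $V$ has expectation at least $c\sqrt\nu$ and is a $C$-Lipschitz function of $w$. Its variance is therefore bounded. So with probability tending to one,
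\begin{equation}\label{good}
V\ge c\sqrt\nu,\qquad|\xi|_2\le2\sqrt\nu .
\end{equation}

The second batch takes $\lfloor\eps_0n\rfloor=\eps n$ further observations at each $z_i$ with $i\in S$, where $\eps_0\in(0,1)$ is a small constant. Let $\mu',\EE',k_x',\hat f'$ refer to the two batches together, and let $N'$ be the noise functional of the second batch. From \eqref{rep} and \eqref{mean},
\begin{gather*}
\hat f'(x)=\hat f(x)+N'(k_x')-\int\hat fk_x'\,d(\mu'-\mu),\\
\EE'(k_x'-k_x,g)=-\int k_xg\,d(\mu'-\mu),\qquad g\in H.
\end{gather*}
We have $0\le\mu'-\mu\le\eps\mu$. Taking $g=k_x'-k_x$ in the second identity gives $\|k_x'-k_x\|_\mu\le\eps\|k_x\|_\mu\le C\eps$.

The variable $\hat f(x)$ is centred normal with bounded variance. So is $N'(k_x')$ given the first batch, which determines $k_x'$. Replacing $k_x'$ by $k_x$ in the first identity, we find on the event \eqref{good}
\[
\hat f'(x)\ge\eps V-C\eps^2|\xi|_2-O_P(1)\ge(c\eps-2C\eps^2)\sqrt\nu-O_P(1).
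\]
Since $\eps\to\eps_0$, a small enough $\eps_0$ gives $\hat f'(x)\ge c'\sqrt\nu$ with probability tending to one. This proves the theorem. The final design is supported on $\nu$ points, so its log-determinant is at most $C\nu\log T$, as stated after the theorem. \qed

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Abbasi-Yadkori, Y. (2012). \emph{Online learning for linearly parametrized control problems}. PhD thesis, University of Alberta.

Abbasi-Yadkori, Y., P\'al, D. and Szepesv\'ari, C. (2011). Improved algorithms for linear stochastic bandits. \emph{NeurIPS}.

Aeckerle-Willems, C. and Strauch, C. (2022). Sup-norm adaptive drift estimation for multivariate nonreversible diffusions. \emph{Ann. Statist.} 50, 3484--3509.

Aronson, D.G. (1968). Non-negative solutions of linear parabolic equations. \emph{Ann. Scuola Norm. Sup. Pisa} 22.

Chowdhury, S.R. and Gopalan, A. (2017). On kernelized multi-armed bandits. \emph{ICML}.

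Delattre, S. and Ga\"iffas, S. (2011). Nonparametric regression with martingale increment errors. \emph{Stochastic Process. Appl.} 121.

Demko, S. (1977). Inverses of band matrices and local convergence of spline projections. \emph{SIAM J. Numer. Anal.} 14.

Gin\'e, E. and Nickl, R. (2010). Confidence bands in density estimation. \emph{Ann. Statist.} 38.

Gin\'e, E. and Nickl, R. (2016). \emph{Mathematical Foundations of Infinite-Dimensional Statistical Models}. Cambridge University Press.

Hangelbroek, T., Narcowich, F.J. and Ward, J.D. (2010). Kernel approximation on manifolds I: bounding the Lebesgue constant. \emph{SIAM J. Math. Anal.} 42.

Janz, D., Burt, D.R. and Gonz\'alez, J. (2020). Bandit optimisation of functions in the Mat\'ern kernel RKHS. \emph{AISTATS}.

Lattimore, T. (2023). A lower bound for linear and kernel regression with adaptive covariates. \emph{COLT}.

Nickl, R. and Ray, K. (2020). Nonparametric statistical inference for drift vector fields of multi-dimensional diffusions. \emph{Ann. Statist.} 48. arXiv:1810.01702.

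Nychka, D. (1995). Splines as local smoothers. \emph{Ann. Statist.} 23.

Papaspiliopoulos, O., Pokern, Y., Roberts, G.O. and Stuart, A.M. (2012). Nonparametric estimation of diffusions: a differential equations approach. \emph{Biometrika} 99.

Pokern, Y., Stuart, A.M. and van Zanten, J.H. (2013). Posterior consistency via precision operators for Bayesian nonparametric drift estimation in SDEs. \emph{Stochastic Process. Appl.} 123.

Scarlett, J., Bogunovic, I. and Cevher, V. (2017). Lower bounds on regret for noisy Gaussian process bandit optimization. \emph{COLT}.

Shen, Z. (1999). On fundamental solutions of generalized Schr\"odinger operators. \emph{J. Funct. Anal.} 167.

Sniekers, S. and van der Vaart, A.W. (2020). Adaptive Bayesian credible bands in regression with a Gaussian process prior. \emph{Sankhy\=a A} 82.

Spokoiny, V.G. (2000). Adaptive drift estimation for nonparametric diffusion model. \emph{Ann. Statist.} 28.

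Srinivas, N., Krause, A., Kakade, S. and Seeger, M. (2010). Gaussian process optimization in the bandit setting: no regret and experimental design. \emph{ICML}.

Szab\'o, B., van der Vaart, A.W. and van Zanten, J.H. (2015). Frequentist coverage of adaptive nonparametric Bayesian credible sets. \emph{Ann. Statist.} 43.

Vakili, S., Khezeli, K. and Picheny, V. (2021). On information gain and regret bounds in Gaussian process bandits. \emph{AISTATS}.

Vakili, S., Scarlett, J. and Javidi, T. (2021). Open problem: tight online confidence intervals for RKHS elements. \emph{COLT}.

van Waaij, J. and van Zanten, H. (2016). Gaussian process methods for one-dimensional diffusions: optimal rates and adaptation. \emph{Electron. J. Stat.} 10.

Yang, Y., Bhattacharya, A. and Pati, D. (2017). Frequentist coverage and sup-norm convergence rate in Gaussian process regression. arXiv:1708.04753.

\endgroup
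\end{document}
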